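\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\wavg}{\omega_{\mathrm{avg}}}
\newcommand{\Lred}{L_{\mathrm{red}}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\emph{#1:}}\ }
\newcommand{\nm}[1]{\textup{\textbf{#1}}}

\title{Sharp Synchronization Thresholds\\
for Droop-Controlled Inverters in Meshed Microgrids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An acyclic microgrid under frequency-droop control has a stable
synchronized solution exactly when $\Gamma$, the largest line angle of its
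linearized power flow, is less than one. We extend this theorem of
Simpson-Porco, D\"orfler and Bullo to every connected graph $G$.
Specifically, we characterize the largest number $\Gamma_G$ such that
$\Gamma<\Gamma_G$ guarantees synchronization for all line parameters and
injections, and we give the best possible bound on the resulting angles. If
the longest cycle of $G$ has length $\ell$, then $\Gamma_G=1$ if and only if
$\ell\le4$, and $\Gamma_G=(1+o(1))(12\pi/\ell)^{1/3}$ as $\ell\to\infty$,
uniformly over all graphs. The cutset projection test gives only the order
$\ell^{-1/2}$. Moreover, we construct networks with identical lines and
arbitrarily small $\Gamma$ that have no phase-locked solution, stable or
unstable. This disproves the conjecture of D\"orfler, Chertkov and Bullo
that the critical value of $\Gamma$ is always close to one. The thresholds
also apply under distributed secondary control.
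\end{abstract}

\section{Introduction}

An islanded microgrid has no external source to set its frequency. Its
inverters must agree on one, and under \emph{droop control} \cite{CDA} each
does so by slowing down as its power output rises. Whether a common
frequency is possible depends on the ability of the lines to carry the
required power. In a radial network the line flows are fixed by conservation
of power. In a meshed network they are not, and the question becomes a
nonlinear one.

\head{Literature Review}
Simpson-Porco, D\"orfler and Bullo \cite{SDB} identified the closed loop
with a Kuramoto model. Their main result \cite[Theorem 2]{SDB} is that an
acyclic network has a locally exponentially stable synchronized solution if
and only if every line flow is below the capacity of its line.

For meshed networks, solutions are classified by their winding numbers, and
each class contains at most one synchronized solution \cite{JHSB}. Existence
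within a class can be decided by solving a convex program
\cite{BBC,HBGW,Che}. Recent certificates avoid that computation by bounding
the residual of an approximate flow in a weighted $2$-norm \cite{NC,Bac}.
All of these methods examine one network and one loading at a time.

\head{The Linear Synchronization Test}
Let $B$ be the incidence matrix, $A$ the diagonal matrix of line capacities,
$L=BAB^T$ the Laplacian, and $p$ the vector of steady state injections. Set
\begin{equation}\label{eq:Gamma}
\delta\triangleq B^TL^\dagger p,\qquad \Gamma\triangleq\|\delta\|_\infty .
\end{equation}
The entries of $\delta$ are the line angles of the linearized (DC) power
flow, and the condition of \cite{SDB} reads $\Gamma<1$. D\"orfler, Chertkov
and Bullo \cite{DCB} proposed the same test for all graphs. They proved it
for several families, including rings of length three and four, and
supported it statistically. They also gave counterexamples, and asked for
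which topologies and parameters the test fails. They conjectured that the
exact condition has the form $\Gamma<c$, with $c$ ``always strictly
positive, upper-bounded, and close to one.'' The test remains in use as a
sufficient condition on general graphs \cite{Che,OBA}.

The best rigorous threshold on $\Gamma$ for general graphs that we know of
is due to Jafarpour and Bullo \cite{JB}. With the cutset projection
$\Pc=B^TL^\dagger BA$, it reads $\Gamma\le g(\|\Pc\|_\infty)$, where
\begin{equation}\label{eq:JB}
g(z)=\sin y-(z-1)\frac{y-\sin y}{2},\qquad y=\arccos\frac{z-1}{z+1}.
\end{equation}

\head{Limitations of the Literature}
These works do not identify the graphs on which $\Gamma<1$ is a valid test,
nor the constant that must replace $1$ on the others. The threshold
\eqref{eq:JB} can be arbitrarily small, and it has been unclear whether this
is a defect of the proof or a property of the networks.

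\head{Contributions}
This paper makes four contributions. First, we extend the flow feasibility
condition of \cite{SDB} to a necessary and sufficient condition on any
connected network. Second, and this is the main result, we characterize the
optimal threshold on $\Gamma$ for every graph and estimate it through the
length $\ell$ of the longest cycle. The estimate is exact for rings and for
$\ell\le6$, and asymptotically exact for all graphs. Third, for known line
parameters we strictly improve \eqref{eq:JB} whenever $\|\Pc\|_\infty>1$.
Fourth, we show that no universal threshold on $\Gamma$ is sufficient for
phase locking, and that none is necessary.

\head{Paper Organization}
Section~\ref{sec:setup} states the model. Section~\ref{sec:main} contains
the synchronization conditions, and Section~\ref{sec:limits} rules out
universal thresholds. Section~\ref{sec:dapi} treats power sharing and
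secondary control, Section~\ref{sec:num} gives numerical values, and
Section~\ref{sec:concl} concludes. Two longer proofs are in the appendices.

\head{Preliminaries and Notation}

\emph{Graphs and flows:} The graph $G=(\V,\E)$ is simple and connected, with
$n\ge2$ nodes. A vector $y\in\R^\E$ is extended to both orientations of each
edge by $y_{ji}=-y_{ij}$, so that $(B^Tx)_{ij}=x_i-x_j$ and
$(By)_i=\sum_jy_{ij}$. Odd scalar functions act on such vectors entrywise.
We write $L^\dagger$ for the pseudoinverse of $L$ and $\lambda_2(L)$ for its
smallest positive eigenvalue. We use the flow decomposition theorem
\cite{Roc}: if $Bz=0$ and the edges are oriented so that $z\ge0$, then $z$
is a nonnegative combination of directed simple cycles.

\emph{Routes:} For a simple path $W=(v_0,\dots,v_k)$ let
$y(W)=\sum_{r=1}^ky_{v_{r-1}v_r}$. Thus $(B^Tx)(W)=x_{v_0}-x_{v_k}$. A
\emph{route} is a simple path whose end nodes are adjacent in $G$. A single
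edge is a route, and any other route is a \emph{detour}. The
\emph{circumference} $\ell$ is the length of a longest cycle, with $\ell=2$
for trees. A longest route therefore has $\ell-1$ edges. If the edge
$\{i,j\}$ lies on a cycle, let
\[
\rho_{ij}\triangleq a_{ij}\min\Big\{\sum\nolimits_eu_e^2/a_e:\
u\text{ is a unit flow from $i$ to $j$ with }u_{ij}=0\Big\},
\]
where $a_e$ are the diagonal entries of $A$. The minimum is the effective
resistance between $i$ and $j$ after the edge is removed.

\emph{Angles:} For $\gamma\in[0,\pi/2]$, let $\Delta_G(\gamma)$ be the set
of $\theta\in\mathbb T^n$ in which adjacent phases are at geodesic distance
at most $\gamma$. Such a $\theta$ has \emph{line angles}
$\phi\in[-\gamma,\gamma]^\E$ with $\phi_{ij}\equiv\theta_i-\theta_j$ modulo
$2\pi$. It has \emph{winding} $w\in\mathbb Z^\E$ if $\phi=B^T\theta+2\pi w$
for some real lift of $\theta$. On a tree one can always take $w=0$.
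Uniqueness and stability are understood modulo a common rotation of all
phases.

\section{Problem Setup for Meshed Microgrids}\label{sec:setup}

\emph{Closed-loop model:} We use the model of \cite{SDB}. Lines are
lossless, voltage magnitudes $E_i$ are fixed, and the line $\{i,j\}$ with
admittance $Y_{ij}$ has capacity $a_{ij}=E_iE_j|Y_{ij}|>0$. The nodes are
divided into inverters $\V_I\ne\emptyset$ and constant power loads $\V_L$.
The closed loop is
\begin{equation}\label{eq:droop}
D\dot\theta=P^*-BA\sin(B^T\theta).
\end{equation}
Here $P^*$ lists the nominal injections and loads. The matrix $D$ is
diagonal, $D_i>0$ is the inverse droop coefficient for $i\in\V_I$, and
$D_i=0$ for $i\in\V_L$. We write $D_I$ for its inverter block. The case
$\V_L=\emptyset$ is the Kuramoto model.

\emph{Steady states:} Let $\wavg=\sum_iP_i^*/\sum_iD_i$ and
$p=P^*-\wavg D\one\in\one^\perp$. A solution
$\theta(t)=\theta^*+\omega t\one$ is called \emph{phase-locked}. Summing the
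rows of \eqref{eq:droop} shows that these solutions are given by
$\omega=\wavg$ and
\begin{equation}\label{eq:pf}
BA\sin(B^T\theta^*)=p .
\end{equation}
As in \cite{SDB}, the solution is \emph{synchronized} if
$\theta^*\in\Delta_G(\gamma)$ for some $\gamma<\pi/2$.

A \emph{microgrid on $G$} is any choice of $A$, $\V_I$, $D$ and $P^*$. Every
$p\in\one^\perp$ occurs with physically meaningful signs: take $P^*=p$ and
place the inverters where $p_i\ge0$. Note that $BA\delta=p$, and that $p=Lx$
gives $\delta=B^Tx$.

The following facts are known \cite{SDB,DCB,JHSB}. They reduce our task to
proving existence.

\begin{lem}\label{lem:stab}\nm{(Uniqueness and Stability).}
Let $\theta^*\in\Delta_G(\gamma)$ solve \eqref{eq:pf}, with $\gamma<\pi/2$.
No other synchronized solution has the same winding. The solution is locally
exponentially stable, and its linearization decays at a rate of at least
$\lambda_2(L)\cos\gamma/\max_iD_i$.
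\end{lem}

\begin{proof}
The line angles $\phi,\phi'$ of two solutions with the same winding differ
by an element of the range of $B^T$. Hence
$(\phi-\phi')^TA(\sin\phi-\sin\phi')=0$, and monotonicity of the sine gives
$\phi=\phi'$.

The Jacobian of \eqref{eq:pf} is
$L^*=BA\operatorname{diag}(\cos\phi)B^T\succeq(\cos\gamma)L$. Its load block
is positive definite, so the load equations can be solved locally for the
load angles. The reduced system has linearization
$D_I\dot\vartheta=-\Lred\vartheta$, where $\Lred$ is the Schur complement of
the load block. It satisfies $\Lred\one=0$ and
\[
\vartheta^T\Lred\vartheta=\min_{x:\,x_I=\vartheta}x^TL^*x
\ge\frac{\lambda_2(L)\cos\gamma}{\max_iD_i}\,
\min_{s\in\R}\,(\vartheta-s\one)^TD_I(\vartheta-s\one).
\]
On the invariant subspace $\one^TD_I\vartheta=0$ the last minimum is
attained at $s=0$, which gives the rate.
\end{proof}

\section{Analysis of Droop Control on Meshed Networks}\label{sec:main}

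Our approach is to compare the unknown power flow with a known flow that has
the same injections. If a line carries more in the first flow, then some
detour around it must carry less on every edge. Sign arguments of this kind
go back to the theory of monotone networks \cite{Duf,Min,Roc}, and related
ones prove uniqueness of power flows in \cite{PZLB}. We need a quantitative
version.

\begin{lem}\label{lem:detour}\nm{(Detour Comparison).}
Let $\sigma:\R\to\R$ be odd, strictly increasing and $1$-Lipschitz, and let
$\phi,\psi\in\R^\E$ satisfy $BA\sigma(\phi)=BA\sigma(\psi)$. If
$\phi_{ij}>\psi_{ij}$, then there is a detour $W$ from $i$ to $j$ with
\begin{equation}\label{eq:detour}
\phi(W)+\rho_{ij}\big(\sigma(\phi_{ij})-\sigma(\psi_{ij})\big)\le\psi(W).
\end{equation}
In particular, for all adjacent $i,j$ some route $W$ from $i$ to $j$ has
$\phi(W)\le\psi(W)$.
\end{lem}

\begin{proof}
The vector $z=A(\sigma(\psi)-\sigma(\phi))$ satisfies $Bz=0$ and
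$\nu\triangleq z_{ji}>0$. Orient the edges so that $z\ge0$, and decompose
$z$ into directed cycles. Deleting the arc $(j,i)$ from the cycles that
contain it leaves detours $W_s$ from $i$ to $j$. Their coefficients are
$\nu\alpha_s$, with $\alpha_s\ge0$ and $\sum_s\alpha_s=1$. Then
$u_e=\sum_{s:\,e\in W_s}\alpha_s$ is a unit flow from $i$ to $j$ that avoids
$\{i,j\}$, and $0\le\nu u\le z$. The assumptions on $\sigma$ give
$\psi_e-\phi_e\ge z_e/a_e$ on every edge. Therefore
\[
\sum_s\alpha_s\big(\psi(W_s)-\phi(W_s)\big)=\sum_eu_e(\psi_e-\phi_e)
\ge\nu\sum_e\frac{u_e^2}{a_e}\ge\frac{\nu\rho_{ij}}{a_{ij}} .
\]
Since $\nu/a_{ij}=\sigma(\phi_{ij})-\sigma(\psi_{ij})$, some $W_s$ satisfies
\eqref{eq:detour}. If instead $\phi_{ij}\le\psi_{ij}$, the edge itself is
the route in the last assertion.
\end{proof}

\begin{thm}\label{thm:exact}\nm{(Exact Condition on Arbitrary Networks).}
Consider \eqref{eq:droop} on a connected graph, and let $\gamma\in[0,\pi/2)$
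and $w\in\mathbb Z^\E$. Then (i) and (ii) are equivalent:
\begin{enumerate}
\item[(i)] \nm{Synchronization:} There is a synchronized solution in
$\Delta_G(\gamma)$ with winding $w$.
\item[(ii)] \nm{Route Feasibility:} There is a flow $\xi$ with $B\xi=p$ and
$\|A^{-1}\xi\|_\infty\le1$ such that $\psi=\arcsin(A^{-1}\xi)$ satisfies
\[
\psi(W)-2\pi\big(w(W)-w_{ij}\big)\le\gamma
\]
for all adjacent $i,j$ and every route $W$ from $i$ to $j$.
\end{enumerate}
\end{thm}

\begin{proof}
For any $\phi=B^T\theta+2\pi w$ and any route $W$ from $i$ to $j$,
\begin{equation}\label{eq:kvl}
\phi_{ij}=\phi(W)-2\pi\big(w(W)-w_{ij}\big).
\end{equation}
Hence (i) implies (ii) with $\xi=A\sin\phi$.

For the converse we extend the sine monotonically, a device also used in
\cite{JHSB,Bac}. Let $\sigma(s)=\sin s$ for $|s|\le\pi/2$, and continue
$\sigma$ with slope one outside this interval. Its primitive $S$ grows
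quadratically. The function
$\sum_ea_eS\big((B^T\theta+2\pi w)_e\big)-p^T\theta$ on $\R^n$ is invariant
under shifts along $\one$ and coercive on $\one^\perp$, so it has a
minimizer $\theta$. There, $\phi=B^T\theta+2\pi w$ satisfies
\begin{equation}\label{eq:ext}
BA\sigma(\phi)=p=BA\sigma(\psi).
\end{equation}
For adjacent $i,j$, Lemma~\ref{lem:detour} gives a route with
$\phi(W)\le\psi(W)$. By \eqref{eq:kvl} and (ii), $\phi_{ij}\le\gamma$. This
holds in both orientations, so $\|\phi\|_\infty\le\gamma$. Thus
$\sigma(\phi)=\sin\phi$, and $\theta$ solves \eqref{eq:pf}.
\end{proof}

On a tree, $\xi$ is unique and every route is an edge, so
Theorem~\ref{thm:exact} and Lemma~\ref{lem:stab} reduce to
\cite[Theorem 2]{SDB}. On a meshed network, the point is that $\xi$ need not
satisfy any equation around the cycles. We may therefore try the DC flow
$\xi=A\delta$. For $c\in[0,1]$, define
\begin{equation}\label{eq:Phi}
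\Phi_G(c)\triangleq\max\big\{(\arcsin B^Tx)(W):\
\|B^Tx\|_\infty\le c,\ W\text{ a route}\big\}.
\end{equation}
This function depends only on the unweighted graph. It is continuous by
compactness, $\Phi_G(0)=0$, and single edges give $\Phi_G(c)\ge\arcsin c$.
It is strictly increasing, because when $c$ grows one can raise $x$ at the
first node of $W$. Hence a unique $\Gamma_G\in(0,1]$ satisfies
\[
\Phi_G(\Gamma_G)=\pi/2 .
\]
To estimate it we use the functions
\begin{align*}
F_\ell(c)&\triangleq\max_{j\in\mathbb Z,\ 1\le j\le\ell/2}
\Big\{j\arcsin c-(\ell-1-j)\arcsin\frac{(j-1)c}{\ell-1-j}\Big\},\\
\beta(c)&\triangleq\tfrac12(\arcsin c-c)-\tfrac1{24}c^3
=\tfrac1{24}c^3+O(c^5),
\end{align*}
where the term $j=1$ is read as $\arcsin c$. We can now state the main
result.

\begin{thm}\label{thm:main}\nm{(Sharp Synchronization Threshold).}
Let $G$ be a connected graph with circumference $\ell$. For $c\in[0,1]$ and
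$\gamma\in[0,\pi/2)$, (i) and (ii) are equivalent:
\begin{enumerate}
\item[(i)] \nm{Guaranteed Synchronization:} Every microgrid on $G$ with
$\Gamma\le c$ has a synchronized solution in $\Delta_G(\gamma)$.
\item[(ii)] \nm{Route Bound:} $\Phi_G(c)\le\gamma$.
\end{enumerate}
In addition:
\begin{enumerate}
\item[a)] \nm{Below the Threshold:} If $\Gamma<\Gamma_G$, there is exactly
one synchronized solution with zero winding. It has frequency $\wavg$, lies
in $\Delta_G(\Phi_G(\Gamma))$, and is locally exponentially stable with rate
at least $\lambda_2(L)\cos(\Phi_G(\Gamma))/\max_iD_i$.
\item[b)] \nm{Above the Threshold:} For every $c'>\Gamma_G$ there is a
nonempty open set of parameters $(A,p)$ on $G$ for which $\Gamma<c'$ and no
synchronized solution exists, with any winding.
\item[c)] \nm{Explicit Bounds:} For all $c\in[0,1]$,
\begin{equation}\label{eq:sandwich}
\begin{split}
\arcsin c+\Big\lfloor\frac{\ell-2}{3}\Big\rfloor
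\Big(\arcsin c-2\arcsin\frac c2\Big)&\le\Phi_G(c)\\
&\le F_\ell(c)\le\arcsin c+(\ell-2)\beta(c).
\end{split}
\end{equation}
If $G$ is a ring, or if $\ell\le6$, then $\Phi_G=F_\ell$.
\item[d)] \nm{Cube Root Law:} $\Gamma_G=(1+o(1))(12\pi/\ell)^{1/3}$ as
$\ell\to\infty$, uniformly over all graphs of circumference $\ell$.
\end{enumerate}
\end{thm}

\begin{rem}\nm{(Physical Interpretation).}
Along a path of strong lines, the DC angles $c,-c/2,-c/2$ cancel. The true
angles are their arcsines, which leave a surplus of about $c^3/8$. Repeating
the pattern around a cycle accumulates about $\ell c^3/24$. A weak line that
closes the cycle must absorb all of this, although the DC model shows it as
lightly loaded. Equating the surplus to $\pi/2$ gives the law in d). The
theorem says that no arrangement of interacting cycles is worse than one
strong path closed by one weak line.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
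Let $\Gamma\le1$ and $\xi=A\delta$. Since $\delta$ is in the range of $B^T$,
the angles $\psi=\arcsin\delta$ satisfy $\psi(W)\le\Phi_G(\Gamma)$ on every
route. Theorem~\ref{thm:exact} with $w=0$ shows that (ii) implies (i).
Together with Lemma~\ref{lem:stab}, it also gives a).

For the converse, given a simple path $W$, let $A_\epsilon$ assign capacity
$1$ to the edges of $W$ and $\epsilon$ to all others. The columns of $B$
that belong to $W$ are linearly independent. Hence, as $\epsilon\to0$,
\begin{equation}\label{eq:weak}
y^\epsilon\text{ bounded and }BA_\epsilon y^\epsilon=0
\quad\Longrightarrow\quad y_e^\epsilon\to0\ \text{ for all }e\in W .
\end{equation}
Suppose $\Phi_G(c)>\gamma$, where we now allow $\gamma=\pi/2$. Take a
maximizer $(x,W)$ in \eqref{eq:Phi}. Multiply $x$ by a factor in $(0,1)$,
chosen by continuity so that
$\alpha\triangleq(\arcsin B^Tx)(W)\in(\gamma,\pi)$. The microgrid with
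capacities $A_\epsilon$ and injections $p=BA_\epsilon B^Tx$ has
$\Gamma=\|B^Tx\|_\infty<c$.

Assume that along a sequence $\epsilon\to0$ this microgrid has solutions in
$\Delta_G(\gamma)$, with line angles $\phi^\epsilon$. Apply \eqref{eq:weak}
to $\sin\phi^\epsilon-B^Tx$. Since $\|\phi^\epsilon\|_\infty\le\pi/2$, we
obtain $\phi^\epsilon(W)\to\alpha$. But the ends of $W$ are adjacent, so
$\phi^\epsilon(W)\in[-\gamma,\gamma]+2\pi\mathbb Z$. This is a
contradiction, and so (i) implies (ii).

If $\Gamma_G<1$, the same construction with $c=\min\{c',1\}$ and
$\gamma=\pi/2$ gives a microgrid with $\Gamma<c'$ and no solution in
$\Delta_G(\pi/2)$. If $\Gamma_G=1$, let $x$ equal $s\in(1,c')$ at one node
$i$ and zero elsewhere, and put $p=Lx$. Then $\Gamma=s$ and
$p_i>\sum_ja_{ij}$, so \eqref{eq:pf} has no solution. Since
$\Delta_G(\pi/2)$ is compact, both examples persist under small changes of
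$(A,p)$. This proves b).

Statement c) is proved in Appendix~\ref{app:bounds}. Since
$\arcsin c-2\arcsin(c/2)\ge c^3/8$, its lower bound forces $\Gamma_G\to0$
uniformly as $\ell\to\infty$. Both outer terms of \eqref{eq:sandwich} have
the form $\arcsin c+(\ell+O(1))(1+O(c^2))c^3/24$. Setting $c=\Gamma_G$ gives
$\ell\Gamma_G^3/24\to\pi/2$, which is d).
\end{proof}

Applying the theorem does not require finding a longest cycle. The upper
bounds in \eqref{eq:sandwich} remain valid if $\ell$ is replaced by any
larger integer, such as the number of nodes in the largest biconnected
component. The theorem also answers the topological part of the question in
\cite{DCB}.

\begin{cor}\label{cor:four}\nm{(Validity of the Linear Test).}
The condition $\Gamma<1$ guarantees a synchronized solution for every
microgrid on $G$ if and only if $G$ has no cycle of length five or more. In
that case the solution lies in $\Delta_G(\arcsin\Gamma)$. Every graph of
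circumference five has $\Gamma_G=2/\sqrt{10-4\sqrt2}\approx0.9597$.
\end{cor}

\begin{proof}
For $\ell\le4$ we have $F_\ell=\arcsin$. For $\ell\ge5$ the lower bound in
\eqref{eq:sandwich} gives $\Phi_G(1)>\pi/2$, so $\Gamma_G<1$. For $\ell=5$,
solve $F_5(c)=2\arcsin c-2\arcsin(c/2)=\pi/2$.
\end{proof}

When the capacities are known, one can go beyond $\Gamma_G$. We use the
following inequality, proved in Appendix~\ref{app:bounds}. For $0<c\le1$ the
number $\mu=(\arcsin c-\beta(c))/c$ satisfies $\mu\ge1$ and
\begin{equation}\label{eq:cheb}
|\arcsin y-\mu y|\le\beta(c)\qquad\text{for }|y|\le c .
\end{equation}

\begin{thm}\label{thm:weights}\nm{(Conditions for Known Line Parameters).}
Let $G$ contain a cycle, let $\rho$ be the minimum of $\rho_{ij}$ over edges
on cycles, and let $\gamma\in(0,\pi/2)$. Either of the following guarantees
a synchronized solution in $\Delta_G(\gamma)$ with zero winding:
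\begin{enumerate}
\item[a)] \nm{Projection Condition:}
$\Gamma\le\sin\gamma-(\|\Pc\|_\infty-1)\beta(\sin\gamma)$.
\item[b)] \nm{Resistance Condition:} $\Gamma\le\sin\gamma$ and
$\Phi_G(\Gamma)\le\gamma+\rho(\sin\gamma-\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
For a) we follow the fixed point approach of \cite{JB}, with \eqref{eq:cheb}
as the new estimate. Let $c=\sin\gamma$ and $\beta=\beta(c)$, and let
$\mathcal K$ be the set of $\phi$ in the range of $B^T$ with
$\|\phi\|_\infty\le\gamma$. The matrix $\Pc$ is a projection onto that
range, so $\|\Pc\|_\infty\ge1$. On $\mathcal K$, the map
$T(\phi)=\mu\delta+\Pc(\phi-\mu\sin\phi)$ satisfies
\[
\|T(\phi)\|_\infty\le\mu\Gamma+\|\Pc\|_\infty\beta\le\mu c+\beta=\gamma .
\]
By Brouwer's theorem it has a fixed point in $\mathcal K$, at which
$\Pc\sin\phi=\delta$. Multiplying by $BA$ gives $BA\sin\phi=p$.

For b), take $\phi$ from \eqref{eq:ext} with $w=0$ and $\psi=\arcsin\delta$.
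If $\phi_{ij}>\gamma$, then $\phi_{ij}>\psi_{ij}$, and \eqref{eq:detour}
yields
\[
\gamma+\rho(\sin\gamma-\Gamma)
<\phi_{ij}+\rho_{ij}\big(\sigma(\phi_{ij})-\delta_{ij}\big)
\le\Phi_G(\Gamma).
\]
This contradicts b). Hence $\|\phi\|_\infty\le\gamma$, and \eqref{eq:ext}
becomes \eqref{eq:pf}.
\end{proof}

For $z=\|\Pc\|_\infty>1$, choose $\gamma$ to be the angle $y$ in
\eqref{eq:JB}. The threshold in a) is then $g(z)+(z-1)\sin^3(y)/24$, which
is strictly larger than $g(z)$.

\section{Absence of a Universal Threshold}\label{sec:limits}

Theorem~\ref{thm:main}\,b) leaves two possible defenses of a universal
threshold. Its examples might lock with some line angle above $\pi/2$, and
they use very unequal capacities. The next theorem, proved in
Appendix~\ref{app:nolock}, removes both.

\begin{thm}\label{thm:nolock}\nm{(Loss of Phase Locking at Small $\Gamma$).}
Equation \eqref{eq:pf} has no solution on $\mathbb T^n$ for some microgrid
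of each of the following kinds:
\begin{enumerate}
\item[a)] \nm{Sparse Networks:} For any integer $q\ge7$, a microgrid with
$n=6q+2$ nodes, maximum degree four, and $\Gamma\le3(\pi/q)^{1/3}$.
\item[b)] \nm{Identical Lines:} For any $\eta>0$, a microgrid with all
capacities equal to one and $\Gamma<\eta$.
\end{enumerate}
\end{thm}

Leaves with zero injection can be added in a) to reach any larger $n$.
Combined with Theorem~\ref{thm:main}, this shows that the best threshold on
$\Gamma$ for $n$-node networks has order $n^{-1/3}$, whether one asks for a
synchronized solution or for any phase-locked solution. The critical value
is positive for each network, but it is not always close to one, as was
conjectured in \cite{DCB}.

The critical value has no uniform upper bound either. Define
\[
\Psi_G(\gamma)\triangleq\max\big\{(\sin B^T\theta)(W):\
\theta\in\Delta_G(\gamma),\ W\text{ a route}\big\}.
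\]

\begin{thm}\label{thm:nec}\nm{(Sharp Necessary Condition).}
Let $\gamma\in[0,\pi/2)$. Over all microgrids on $G$ with a synchronized
solution in $\Delta_G(\gamma)$, the supremum of $\Gamma$ equals
$\Psi_G(\gamma)$. Moreover,
\[
\sin\gamma+\lfloor\ell/3\rfloor\big(2\sin(\gamma/2)-\sin\gamma\big)
\le\Psi_G(\gamma)\le(\ell-1)\sin\gamma .
\]
In particular, $\Gamma<1$ is necessary for synchronization on $G$ if and
only if $G$ is a tree.
\end{thm}

\begin{proof}
Let $\theta^*\in\Delta_G(\gamma)$ solve \eqref{eq:pf}. Apply
Lemma~\ref{lem:detour} with $\sigma$ the identity, $\phi=\delta$ and
$\psi=\sin B^T\theta^*$. For adjacent $i,j$ it gives a route with
$\delta_{ij}=\delta(W)\le\psi(W)\le\Psi_G(\gamma)$. Thus
$\Gamma\le\Psi_G(\gamma)$.

Conversely, let $(\theta,W)$ attain $\Psi_G(\gamma)$. With capacities
$A_\epsilon$ and injections $BA_\epsilon\sin B^T\theta$, the point $\theta$
is a solution. The DC angles $\delta^\epsilon$ are bounded by the first
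part, so \eqref{eq:weak} applies to $\delta^\epsilon-\sin B^T\theta$. The DC
angle between the ends of $W$ is $\delta^\epsilon(W)$, and it tends to
$\Psi_G(\gamma)$.

The upper estimate holds because a route has at most $\ell-1$ edges. For the
lower estimate with $\ell\ge3$, assign the phases $\gamma,\gamma/2,0$,
repeated $\lfloor\ell/3\rfloor$ times, to the first nodes of a longest
route, and zero to all other nodes. For $\ell=2$ use a single edge. Finally,
if $\ell\ge3$ and $\gamma>\pi/3$, then
$\Psi_G(\gamma)\ge2\sin(\gamma/2)>1$.
\end{proof}

\section{Power Sharing and Distributed PI Control}\label{sec:dapi}

Let $P_{\mathrm e}=BA\sin(B^T\theta)$. The distributed-averaging
proportional-integral (DAPI) controller of \cite{SDB} replaces the inverter
rows of \eqref{eq:droop} by
\begin{equation}\label{eq:dapi}
D_I\dot\theta_I=P_I^*-u-P_{\mathrm e,I},\qquad
K\dot u=D_I\dot\theta_I-L_{\mathrm c}D_I^{-1}u .
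\end{equation}
Here $K$ is a positive diagonal matrix, and $L_{\mathrm c}$ is the Laplacian
of a connected undirected communication graph on $\V_I$. It is known that
this controller is stable when a synchronized droop solution exists
\cite{SDB,DSB}. Our thresholds supply that hypothesis.

\begin{cor}\nm{(DAPI Control on Meshed Networks).}
Suppose that $\Gamma<\Gamma_G$, or that a condition of
Theorem~\ref{thm:weights} holds, and let $\theta^*$ be the resulting
solution of \eqref{eq:pf}. Then $(\theta^*,\wavg D_I\one)$ is a locally
exponentially stable equilibrium under \eqref{eq:dapi}. If $P_i^*$ and $D_i$
are both proportional to the inverter ratings $\overline P_i$, then under
either controller the steady state ratio $P_{\mathrm e,i}/\overline P_i$ is
the same for all inverters.
\end{cor}

\begin{proof}
Substitution shows that the point is an equilibrium. Under either controller
$P_{\mathrm e,i}=P_i^*-\wavg D_i$, which gives the sharing property.
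Eliminating the loads as in Lemma~\ref{lem:stab} gives the linearization
$D_I\dot\vartheta=-\Lred\vartheta-v$,
$K\dot v=D_I\dot\vartheta-L_{\mathrm c}D_I^{-1}v$. The quadratic form
$H=\frac12\vartheta^T\Lred\vartheta+\frac12v^TD_I^{-1}Kv$ satisfies
\[
\dot H=-\dot\vartheta^TD_I\dot\vartheta
-(D_I^{-1}v)^TL_{\mathrm c}(D_I^{-1}v).
\]
If $\dot H=0$, then $v=sD_I\one$ for some $s$, and $\Lred\vartheta=-v$.
Summing the entries gives $s=0$, and so $\vartheta$ is a multiple of $\one$.
Hence $H$ and $-\dot H$ are positive definite modulo rotation.
\end{proof}

\section{Numerical Illustration}\label{sec:num}

We first compare $\Gamma_G$ with what \eqref{eq:JB} guarantees for all
capacities. The row of $\Pc$ indexed by $(i,j)$ is the unit electrical flow
from $i$ to $j$. This flow is an average of routes, so
$\|\Pc\|_\infty\le\ell-1$. The bound is approached by the capacities
$A_\epsilon$ on a longest route. The guarantee from \eqref{eq:JB} is
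therefore $g(\ell-1)\sim\frac43\ell^{-1/2}$. Table~\ref{tab} compares it
with the bounds on $\Gamma_G$.

\begin{table}[ht]
\centering
\caption{Thresholds on $\Gamma$ for graphs of circumference $\ell$. The
bounds on $\Gamma_G$ come from the first two inequalities in
\eqref{eq:sandwich} and are rounded outward.}\label{tab}
\medskip
\begin{tabular}{lcccccc}
\toprule
$\ell$ & 4 & 5 & 10 & 20 & 100 & 1000\\
\midrule
$g(\ell-1)$, from \cite{JB} & 0.685 & 0.609 & 0.426 & 0.300 & 0.133 & 0.042\\
Lower bound on $\Gamma_G$ & 1 & 0.959 & 0.889 & 0.803 & 0.574 & 0.306\\
Upper bound on $\Gamma_G$ & 1 & 0.960 & 0.916 & 0.804 & 0.578 & 0.307\\
\bottomrule
\end{tabular}
\end{table}

The slow decay of $\Gamma_G$ is consistent with the practical success of the
linear test. Since $\beta(\sin10^\circ)<2.25\times10^{-4}$, every microgrid
with $\Gamma\le\sin10^\circ$ and $\ell\le6000$ has a stable synchronized
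solution, whatever its size and capacities.

For an example with known capacities, take a ring of $n$ identical lines, so
that $\rho=n-1$. Since $\beta(0.9)<0.08$, Theorem~\ref{thm:weights}\,b) with
$\sin\gamma=0.98$ shows that $\Gamma\le0.9$ suffices for every $n$. On these
rings the threshold \eqref{eq:JB} tends to $g(2)<0.8$.

The certificates of \cite{NC,Bac} use an entire approximate flow, and on a
particular loading they can succeed when a threshold on $\Gamma$ does not.
The reverse also happens. Joining $k$ copies of a network at one node
multiplies their $2$-norm residual by $\sqrt k$, while $\Gamma$ and
$\Gamma_G$ do not change.

\section{Conclusions}\label{sec:concl}

The condition $\Gamma<1$ for acyclic microgrids remains sufficient exactly
when all cycles have length at most four, and remains necessary only for
trees. On a general graph the optimal sufficient threshold is $\Gamma_G$,
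which decays as the inverse cube root of the circumference. As in
\cite{SDB}, our stability statements are local, and we assume lossless lines
and fixed voltages. We have not determined the optimal threshold for a fixed
set of capacities. We also do not know whether a universal threshold exists
for networks that have both identical lines and bounded degree.

\appendix

\section{Proof of Theorem~\ref{thm:main}\,c)}\label{app:bounds}

By continuity it suffices to treat $0<c<1$. Let $m=\ell-1$ and
\[
M=\max\Big\{\sum_{k=1}^m\arcsin y_k:\ |y_k|\le c,\ \sum_{k=1}^my_k\le c\Big\}.
\]
If $\|B^Tx\|_\infty\le c$, the differences of $x$ along a route sum to at
most $c$, because the ends of the route are adjacent. Padding with zeros
gives $\Phi_G(c)\le M$.

\emph{Evaluation of $M$.} Every maximizer has $\sum_ky_k=c$, since otherwise
some entry could be raised. Choose a maximizer with the largest possible
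number $j$ of entries equal to $c$. The arcsine is strictly convex on
$[0,c]$, so at most one entry lies in $(0,c)$. It is strictly concave on
$[-c,0]$, so the nonpositive entries, say $r$ of them, have a common value
$-s$.

Suppose an entry $t\in(0,c)$ exists. Then $r\ge1$, because $jc+t\ne c$.
Replace one pair $(t,-s)$ by $(t+h,-s-h)$. The derivative of the objective
at $h=0$ has the sign of $t-s$, and a small $h$ of that sign is feasible.
Hence $s=t$. Replacing $(t,-t)$ by $(c,-c)$ now preserves the objective and
increases $j$, a contradiction.

It follows that $j+r=m$ and $rs=(j-1)c$. The constraint $0\le s\le c$ gives
$1\le j\le\ell/2$, and each such $j$ yields a feasible point. Thus
$M=F_\ell(c)$.

\emph{Equality cases.} On a ring, any feasible $y$ with sum $c$ is the list
of differences of an admissible $x$ along a spanning path. So
$\Phi_G=F_\ell$. On an arbitrary graph, every $x\in[0,c]^n$ is admissible in
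\eqref{eq:Phi}. The terms $j=1$ and $j=\ell/2$ of $F_\ell$ equal
$\arcsin c$. For $\ell\le6$, the only other term is $j=2$ with
$\ell\in\{5,6\}$. It is attained by the differences $(c,-s,\dots,-s,c)$
along a longest route, where $s=c/(\ell-3)$. Starting from $x_{v_0}=c$,
these keep $x$ in $[0,c]$, and we set $x=0$ off the route.

\emph{Lower bound.} Let $q=\lfloor(\ell-2)/3\rfloor$. Give the first $3q+1$
nodes of a longest route the values $c,0,c/2,c,0,c/2,\dots,c$, and give all
other nodes the value zero. The route has at least $3q+2$ nodes. Its
differences are $q$ copies of $(c,-c/2,-c/2)$, then $c$, then zeros. This
gives the first inequality of \eqref{eq:sandwich}.

\emph{Inequality \eqref{eq:cheb} and the last bound.} For $|u|\le1$ we have
$u^3\le(3u+1)/4$, since $(1-u)(2u+1)^2\ge0$. We also have
$u^{2k+1}\le(u+1)/2$ for $k\ge2$. Insert these bounds in the series
\[
\arcsin(cu)=cu+\tfrac16c^3u^3+\sum_{k\ge2}\kappa_kc^{2k+1}u^{2k+1},
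\qquad\kappa_k>0 .
\]
The result is an affine upper bound in $u$, with slope at least $c$ and with
equality at $u=1$. Its constant term is
$c^3/24+\frac12(\arcsin c-c-c^3/6)=\beta(c)$. Hence $\mu\ge1$ and
$\arcsin y\le\mu y+\beta(c)$ on $[-c,c]$. Oddness gives \eqref{eq:cheb}.
Summing over $m$ entries gives
$M\le\mu c+m\beta(c)=\arcsin c+(\ell-2)\beta(c)$. \qed

\section{Proof of Theorem~\ref{thm:nolock}}\label{app:nolock}

We build a path whose ends have equal DC phases but opposite true phases,
and attach nodes that cannot lock when their neighbors are nearly opposite.

\emph{An infeasible system.} Fix $q\ge7$ and let $m=3q$. The function
$\arcsin2t-2\arcsin t$ is at least $t^3$ on $[0,1/2]$, vanishes at $0$, and
equals $\pi/6$ at $1/2$. So there is $t\in(0,1/2)$ with
\[
q(\arcsin2t-2\arcsin t)=\pi,\qquad t\le(\pi/q)^{1/3}.
\]
Let $(x_0,\dots,x_m)=(2t,0,t,2t,0,t,\dots,2t)$ and $y_k=x_{k-1}-x_k$. Then
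$|y_k|\le2t$ and $\sum_{k=1}^m\arcsin y_k=\pi$. We claim that for
$\tau\ge2t$ no phases $\vartheta_0,\dots,\vartheta_m$ satisfy both
\begin{align}
\sin(\vartheta_{k-1}-\vartheta_k)&=y_k &&(1\le k\le m),\label{eq:B1}\\
|e^{\iu\vartheta_{k-1}}+e^{\iu\vartheta_k}|&\ge2\tau
&&(0\le k\le m),\label{eq:B2}
\end{align}
where the index $-1$ means $m$. Indeed, let
$C=\cos(\vartheta_{k-1}-\vartheta_k)$ with $k\ge1$. If $C\le0$, the square
of the left side of \eqref{eq:B2} is
$2+2C\le2(1-C^2)=2y_k^2<4\tau^2$. Hence $C>0$, and
$\vartheta_{k-1}-\vartheta_k\equiv\arcsin y_k$ modulo $2\pi$. Summing gives
$\vartheta_0-\vartheta_m\equiv\pi$, which violates \eqref{eq:B2} for $k=0$.

\emph{Guards.} In both constructions we prescribe a value $x$ at every node
and set $p=Lx$, so that $\Gamma=\|B^Tx\|_\infty$. A \emph{guard} on a node
set $S$ is a new node, joined to all nodes of $S$ by lines of equal
capacity. Its value exceeds the mean of $x$ over $S$ by $\tau$. Let
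$Z_S=|S|^{-1}\sum_{v\in S}e^{\iu\theta_v}$. The row of \eqref{eq:pf} at a
guard $h$ reads $\operatorname{Im}(e^{\iu\theta_h}\overline{Z_S})=\tau$.
Every solution therefore satisfies
\begin{equation}\label{eq:guard}
|Z_S|\ge\tau .
\end{equation}

\emph{Proof of a).} Take the path $0,\dots,m$ with unit capacities and
values $x_k$, and let $\tau=2t$. Place a guard with lines of capacity
$\epsilon$ on each pair $\{k-1,k\}$, including $\{m,0\}$. The network has
$6q+2$ nodes, maximum degree four, and $\Gamma\le\tau+t=3t$. Suppose it has
solutions along a sequence $\epsilon\to0$. A subsequence of the path phases
converges. The limit satisfies \eqref{eq:B1} by \eqref{eq:weak}, and
\eqref{eq:B2} by \eqref{eq:guard}. This is impossible, so no solution exists
for small $\epsilon$.

\emph{Proof of b).} We imitate strong lines by replicating nodes, an idea
used for identical oscillators in \cite{Can}. Let $\tau=2\sqrt t\ge2t$.
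Replace node $k$ by an ordered layer $V_k$ of $N$ nodes with value $x_k$,
and join $V_{k-1}$ completely to $V_k$ for $1\le k\le m$. Let $S_k$ be the
union of the one or two layers joined to $V_k$. Place guards on
\begin{enumerate}
\item[1.] each set $S_k$;
\item[2.] each pair of consecutive nodes within a layer;
\item[3.] the pair of first nodes of $V_{k-1}$ and $V_k$, for $0\le k\le m$,
where $V_{-1}=V_m$.
\end{enumerate}
All lines have capacity one. Then $\Gamma\le\tau+2t$ for every $N$, and we
fix $q$ so large that this is less than $\eta$.

Suppose solutions exist along a sequence $N\to\infty$. A node $v\in V_k$ is
adjacent to at most six guards. Dividing its row of \eqref{eq:pf} by
$|S_k|\ge N$ gives, uniformly in $v$,
\begin{equation}\label{eq:layer}
\operatorname{Im}\big(e^{\iu\theta_v}\overline{Z_{S_k}}\big)=b_k+O(1/N).
\end{equation}
Here $b_k$ is $x_k$ minus the mean of $x$ over $S_k$. It does not depend on
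$N$, and $|b_k|\le2t$. Pass to a subsequence along which
$Z_{S_k}\to R_ke^{\iu\chi_k}$ for all $k$. The guards of type 1 give
$R_k\ge\tau$. Hence $\sin(\theta_v-\chi_k)\to b_k/R_k$ uniformly on $V_k$,
and $|b_k|/R_k\le\tau/2<1$.

Each $e^{\iu\theta_v}$ with $v\in V_k$ is therefore within $o(1)$ of one of
the two points
\[
z_k^\pm=e^{\iu\chi_k}\Big(\pm\sqrt{1-b_k^2/R_k^2}+\iu\,b_k/R_k\Big),
\qquad |z_k^++z_k^-|\le\tau .
\]
The guards of type 2 require $|e^{\iu\theta_v}+e^{\iu\theta_{v'}}|\ge2\tau$
for consecutive nodes $v,v'$. For large $N$, consecutive nodes are thus near
the same point, and so is the whole layer. Along a further subsequence, the
phases in each $V_k$ converge uniformly to a single phase $\vartheta_k$.

In the limit, \eqref{eq:layer} becomes
$\sum_j\sin(\vartheta_k-\vartheta_j)=\sum_j(x_k-x_j)$, where $j$ runs over
the neighbors of $k$ on the path. Solving successively from $k=0$ gives
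\eqref{eq:B1}. The guards of type 3 give \eqref{eq:B2}. This is impossible,
so no solution exists for large $N$. \qed

\end{document}
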